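\documentclass[12pt,leqno]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,stmaryrd,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\DBL}{{\tt \Delta^1_1\mbox{-}BL}}
\newcommand{\SLB}{{\tt \Sigma^1_1\mbox{-}LB}}
\newcommand{\RC}{{\tt RC}}
\newcommand{\RCs}{{\tt RC}_{\mathrm{small}}}
\newcommand{\KM}{{\tt KM}}
\newcommand{\WC}{{\tt WC}}
\newcommand{\SO}{{\tt SO}_{<}}
\newcommand{\Reg}{\mathrm{Reg}}
\newcommand{\Ord}{\mathrm{Ord}}
\newcommand{\rng}{\mathrm{rng}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\st}[1]{{}^{*}{#1}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}

\title{Frege's \emph{Grundgesetze} and G\"odel's Singular Points}
\author{Claude}
\date{Autonomous unpublished manuscript}

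\begin{document}
\maketitle

\begin{abstract}
Frege's Basic Law~V is consistent with predicative comprehension, and some models of the resulting fragments of the \emph{Grundgesetze} contain a good deal of set theory. But the fragments themselves prove little of it. Following a suggestion of G\"odel, we weaken impredicative comprehension instead of discarding it: each formula is to determine a concept of extensions which is correct except at certain singular objects. We show that this one schema, together with unrestricted Basic Law~V and $\Delta^1_1$-comprehension, \emph{proves} all the axioms of Zermelo-Fraenkel set theory, including infinity and power set. Our main theorem (Theorem~\ref{thm:main}) determines exactly which set theory is provable in the presence of $\Sigma^1_1$-choice: it is Kelley-Morse set theory together with the weak compactness of the class of ordinals. The answer is unchanged when one adds full pure second-order logic and all the logical abstraction principles, taken predicatively (Theorem~\ref{thm:joint}).
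\end{abstract}

\section{Introduction}

Russell's paradox needs both Basic Law~V and impredicative comprehension. This is the lesson of the consistency proofs of Parsons~\cite{Parsons}, Heck~\cite{Heck}, and Ferreira and Wehmeier~\cite{FW}, and it raises the question of how much set theory survives when the comprehension schema of the \emph{Grundgesetze}~\cite{Frege} is restricted. Walsh~\cite{Walsh} built a model of one such fragment whose well-founded extensions satisfy all of {\tt ZFC} apart from power set, and Hamkins~\cite{Hamkins} showed how to define extensions for the definable classes within {\tt ZF}. In both results the set theory is supplied at the outset and the Fregean theory is fitted to it. Frege's project calls for the reverse, a derivation of the axioms. In that direction, Walsh~\cite{Walsh2} obtained second-order arithmetic from the predicative abstraction principles taken all together.

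Those who keep comprehension and restrict Basic Law~V have met a similar obstacle. Boolos' New~V yields neither infinity nor power set~\cite{Boolos}. Later theories reach {\tt ZF} by adjusting the restriction to suit these axioms or by adding further principles, such as reflection (cf.~\cite{Shapiro}, \cite{Cook}, \cite{Burgess} Chapter~3).

The aim of this paper is to derive {\tt ZF} in a consistent fragment of the \emph{Grundgesetze}, leaving Basic Law~V as it stands and adding no new primitive. We start from a remark of G\"odel~\cite{Godel}, who suggested that concepts might be significant everywhere except at certain ``singular points,'' so that the paradoxes would resemble division by zero. Frege's own repair was of this kind, with one exceptional point for each concept, and it failed~\cite{Quine}. We count an object as singular when it hereditarily involves either a non-extension or a concept large enough to reproduce the Russell paradox. Predicative comprehension is kept in its exact form, while impredicative comprehension is allowed to err at the singular objects. Our main theorem (Theorem~\ref{thm:main}) says that the resulting theory proves precisely the theorems of Kelley-Morse set theory with a weakly compact class of ordinals. It is stated in \S\ref{sec:statement}.

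Two further theorems are stated in \S\ref{sec:abs}. The first (Theorem~\ref{thm:joint}) shows that all the abstraction principles of Walsh's Joint Consistency Theorem, Hume's Principle among them, can be added without changing the set theory. The second (Theorem~\ref{thm:small}) shows that one still gets a consistent derivation of set theory if ``large'' is given its familiar meaning of ``as large as the universe.''

The derivation, in \S\ref{sec:derive}, comes from the interplay of the two kinds of comprehension. The impredicative schema supplies a single relation which tabulates membership for all the non-singular objects. Quantification over subsets then becomes first-order, and so predicative comprehension forms power sets exactly. Infinity and replacement come in the same way from a greatest and a least fixed point. For the converse, in \S\S\ref{sec:sat}--\ref{sec:ident} we define an extension operator on a ramified hierarchy of classes, and we use weak compactness to pass to a saturated extension in which every proper class grows but no set does.

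These ideas have several antecedents. Asking that a formula agree with a set on a distinguished part of the universe is familiar from Nelson's standardization axiom~\cite{Nelson} and from Holmes' stratified theory {\tt NFUB}, whose strength Solovay~\cite{Solovay} showed to be that of a weakly compact cardinal over set theory without power set. Our proof of the tree property adapts the overspill argument used there. Esser~\cite{Esser} found the same strength in a positive set theory. All three of these theories postulate infinity, and in the last two one cannot have predicative comprehension. The use of saturation to get $\Sigma^1_1$-choice is due to Barwise and Schlipf~\cite{BS} and was brought to Basic Law~V in~\cite{FW}. Saturation with respect to a prescribed family of types is modeled on Wilmers~\cite{Wilmers}, and extensions are taken to be least codes much as in~\cite{Walsh} and~\cite{Hamkins}.

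\section{The \emph{Grundgesetze} and Its Singular Points}\label{sec:statement}

We use the formalism of \cite{Walsh}~\S2. There are variables for objects and for $n$-ary concepts, $n\geq 1$, and coextensive concepts are identified. We write $x\in X$ for the predication $Xx$. There are function symbols for the sections $R[\bar a]=\{\bar y: R(\bar a,\bar y)\}$ and for the extension operator~$\partial$, which takes unary concepts to objects and obeys
\begin{equation}
\mbox{\emph{Basic Law V:}}\qquad \forall X,Y\,(\partial X=\partial Y\leftrightarrow X=Y).
\end{equation}
The objects in $\rng(\partial)$ are the \emph{extensions}. Frege's membership relation is defined by
\begin{equation}
x\,\eta\,y\iff \exists Y\,(\partial Y=y\wedge x\in Y).
\end{equation}

A formula is \emph{first-order} if it has no concept quantifiers. It may contain~$\partial$, sections, and parameters. Prefixing existential (resp.\ universal) concept quantifiers gives the $\Sigma^1_1$ (resp.\ $\Pi^1_1$) formulas. \emph{Comprehension} for $\varphi$ is the statement $\exists R\,\forall\bar x\,(R\bar x\leftrightarrow\varphi(\bar x))$. The theory $\DBL$ consists of Basic Law~V and the schema stating that comprehension holds for a $\Sigma^1_1$-formula whenever it is equivalent to a $\Pi^1_1$-formula. The theory $\SLB$ consists of Basic Law~V, comprehension for first-order formulas, and the \emph{$\Sigma^1_1$-choice} schema
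\begin{equation}
\forall\bar x\,\exists X\,\varphi(\bar x,X)\rightarrow\exists R\,\forall\bar x\,\varphi(\bar x,R[\bar x])\qquad(\varphi\in\Sigma^1_1).
\end{equation}
It includes $\DBL$: given a $\Delta^1_1$ condition, choose $X$ to be universal where the condition holds and empty where it fails.

We place the limit on size at the point where Russell's predicate begins to cause trouble.

\begin{defn}\label{defn:regular}
A concept $X$ is \emph{safe} if for every concept $Y$ equinumerous with $X$, there is a concept $\{y\in Y:\neg(y\,\eta\,y)\}$. A concept $T$ is \emph{hereditarily safe} if each of its elements is the extension of a safe subconcept of~$T$. An object is \emph{regular} if it falls under a hereditarily safe concept, and \emph{singular} otherwise.
\end{defn}

\noindent Here equinumerosity is to be witnessed by a binary concept. The universal concept is not safe, by Russell's argument. A concept with at most one element is safe, since the required subconcept of $Y$ is then either $Y$ or $\emptyset$. We write $\Reg$ for the collection of regular objects.

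\begin{defn}
The \emph{Regular Comprehension Schema} $\RC$ consists of all axioms
\begin{equation}\label{eqn:RC}
\exists F\,[F\subseteq\rng(\partial)\;\wedge\;\forall x\,(\Reg(x)\rightarrow(Fx\leftrightarrow\varphi(x)))],
\end{equation}
where $\varphi$ is any formula, perhaps with parameters, in which $F$ is not free.
\end{defn}

\noindent Each such axiom is a weakening of comprehension for the formula ``$x$ is an extension and $\varphi(x)$.'' The clause $F\subseteq\rng(\partial)$ would be vacuous if every object were an extension, but it does real work below. If $\varphi$ is Russell's predicate, then the usual argument shows only that $\partial F$ is singular.

\begin{defn}
A concept is \emph{well-founded} if each of its non-empty subconcepts has an $\eta$-minimal element. An object is a \emph{pure set} if it falls under a well-founded, hereditarily safe concept. We write $W$ for the collection of pure sets.
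\end{defn}

\noindent Pure sets are well-founded extensions in the sense of~\cite{Walsh}. For a sentence $\sigma$ in the two-sorted language of sets and classes, let $\sigma^W$ be the following translation. Set variables range over $W$, with $\eta$ as membership. Class variables range over unary concepts, with predication as membership and agreement on $W$ as identity. In this way each Fregean structure $\cM$ determines a structure $\mathbf{W}(\cM)$ of sets and classes.

By Kelley-Morse set theory $\KM$ we mean the theory with extensionality, pairing, union, power set, infinity, foundation, separation and replacement for classes, comprehension for all two-sorted formulas, and global choice. A \emph{tree} is a class $\mathcal T$ of pairs $\langle\alpha,s\rangle$, with $\alpha$ an ordinal and $s\subseteq\alpha$, which contains such a pair for every $\alpha$, and which contains $\langle\beta,s\cap\beta\rangle$ whenever it contains $\langle\alpha,s\rangle$ and $\beta<\alpha$. A \emph{branch} is a class $B\subseteq\Ord$ with $\langle\alpha,B\cap\alpha\rangle\in\mathcal T$ for all~$\alpha$. The axiom $\WC$, read ``$\Ord$ is weakly compact,'' says that every tree has a branch.

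\begin{thm}\label{thm:main} (Main Theorem)
For every sentence $\sigma$ in the language of sets and classes,
\[
\SLB+\RC\vdash\sigma^W\quad\iff\quad\KM+\WC\vdash\sigma.
\]
Indeed, every countable model of $\KM+\WC$ is isomorphic to $\mathbf W(\cM)$ for some model $\cM$ of $\SLB+\RC$. Further, $\DBL+\RC$ already proves $\sigma^W$ for every axiom $\sigma$ of $\KM+\WC$ other than global choice, and hence for every axiom of ${\tt ZF}$.
\end{thm}

\noindent The proof is completed at the close of \S\ref{sec:ident}. Since $(V_\kappa,V_{\kappa+1})\models\KM+\WC$ for weakly compact~$\kappa$, our theories are consistent if there is such a cardinal. More exactly, by \cite{Solovay}~\S2, the theory $\SLB+\RC$ is equiconsistent with {\tt ZFC} minus power set plus the existence of a weakly compact cardinal. By \cite{Enayat} Theorem~2.1, it proves for each $n$ that there are $n$-Mahlo cardinals among the pure sets.

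\section{Abstraction Principles and Limitation of Size}\label{sec:abs}

A theory of extensions should be able to coexist with other abstracts. Add to the signature a binary relation symbol $<$ on objects, and call a formula \emph{logical} if it contains no operator from concepts to objects. Let $\SO$ consist of comprehension for all logical formulas and the axiom that $<$ is a linear order in which every non-empty concept has a least element. This is the theory ${\tt SO}+{\tt GC}$ of \cite{Walsh}~\S3, taken in its own signature. Suppose that $E(R,S)$ is a logical formula, with just two free variables of the same arity, which $\SO$ proves to be an equivalence relation. The associated \emph{logical abstraction principle} has a new operator $\partial_E$ and reads
\begin{equation}
A[E]:\qquad\forall R,S\,(\partial_E R=\partial_E S\leftrightarrow E(R,S)).
\end{equation}
Hume's Principle and the principle for order-types are examples. Walsh's Joint Consistency Theorem shows that these principles are consistent with one another and with $\SO$, first-order comprehension, and $\Sigma^1_1$-choice.

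\begin{defn}
The theory ${\tt FT}$ consists of $\SLB+\RC+\SO$ and all the logical abstraction principles, with first-order comprehension, $\Sigma^1_1$-choice, and $\RC$ extended to the full signature.
\end{defn}

\begin{thm}\label{thm:joint} (Joint Conservation Theorem)
For every sentence $\sigma$ in the language of sets and classes, ${\tt FT}\vdash\sigma^W$ if and only if $\KM+\WC\vdash\sigma$.
\end{thm}

\noindent This too is proven in \S\ref{sec:ident}. One feature of Walsh's models has to be given up, namely the least-element schema for arbitrary formulas containing~$\partial$. That schema would justify the recursion $f(x)=\partial\{f(y):y<x\}$ and so inject the universal concept into~$W$, contrary to Proposition~\ref{prop:sep} below.

One might suspect that the derivation of set theory depends on our particular choice of safety as the limit on size. So call a concept \emph{small}, as in New~V, if it is not equinumerous with the universal concept. Let $\RCs$ be the schema obtained from $\RC$ by writing ``small'' for ``safe'' in the definition of the regular objects.

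\begin{thm}\label{thm:small} (Limitation of Size Theorem)
\begin{enumerate}[(i)]
\item $\DBL+\RCs$ proves $\RC$, and proves that the hereditarily small concepts are the hereditarily safe ones.
\item If $\kappa$ is weakly compact and $2^\kappa=\kappa^+$, then $\SLB+\RCs$ has a model $\cM$ with $\mathbf W(\cM)=(V_\kappa,V_{\kappa+1})$.
\end{enumerate}
\end{thm}

\noindent This is proven in \S\ref{sec:small}. So the very notion of smallness which fails to give infinity and power set when used to restrict Basic Law~V gives both when used to restrict comprehension. Our reason for preferring safety is that $\RCs$ conflicts with $\SO$ and with Hume's Principle, as we note at the end of~\S\ref{sec:small}.

\section{Deriving the Axioms of Set Theory}\label{sec:derive}

In this section we reason in $\DBL+\RC$. Applying $\RC$ to $x=x$, fix a concept $D$ with
\begin{equation}
\Reg\subseteq D\subseteq\rng(\partial).
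\end{equation}
For $y\in D$, Basic Law~V makes $x\,\eta\,y$ equivalent to $\forall Y(\partial Y=y\rightarrow x\in Y)$. So $\Delta^1_1$-comprehension gives the binary concept $H=\{(y,x):y\in D\wedge x\,\eta\,y\}$. We write $\hat y$ for the term $H[y]$. Then
\begin{equation}
\partial\hat y=y\quad\mbox{for all }y\in D,
\end{equation}
and $\hat y$ may be used in first-order formulas. So may $\partial\{z:\theta(z,\bar x)\}$ for first-order $\theta$, since this is $\partial(R[\bar x])$ for a suitable concept~$R$. In particular this applies to the Kuratowski pair $\langle x,y\rangle=\partial\{\partial\{x\},\partial\{x,y\}\}$, which is defined for all objects and determines its coordinates.

\begin{prop}\label{prop:sep} (Separation)
Suppose $A\subseteq\Reg$ is a concept. Then $\{x\in A:\varphi(x)\}$ is a concept for every formula $\varphi$, and $A$ is safe.
\end{prop}
\begin{proof}
For the first claim, intersect $A$ with the concept $F$ of~(\ref{eqn:RC}). If $f:A\to Y$ is a bijection, then $\{y\in Y:\neg(y\,\eta\,y)\}$ is the image under $f$ of the concept $\{x\in A:\neg(f(x)\,\eta\,f(x))\}$.
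\end{proof}

Call an object $z$ \emph{transitive} if $z\in D$ and $\hat z\subseteq D$ and $\hat y\subseteq\hat z$ for all $y\in\hat z$. Define
\begin{equation}
t(x)=\bigcap\{\hat z: z\mbox{ is transitive and }x\in\hat z\}.
\end{equation}
The relation $y\in t(x)$ is first-order.

\begin{prop}\label{prop:closure} (Closure)
If $x\in\Reg$, then $t(x)$ is a hereditarily safe concept containing $x$, and it is well-founded if $x\in W$. If $A\subseteq\Reg$ is a concept then $\partial A\in\Reg$, and if $A\subseteq W$ then $\partial A\in W$.
\end{prop}
\begin{proof}
Let $T$ be hereditarily safe. Then $T\subseteq\Reg$, so $T$ is safe by Proposition~\ref{prop:sep}, and thus $T\cup\{\partial T\}$ is hereditarily safe. Hence $\partial T$ lies in $D$ and is transitive. So for $x\in T$ we have $x\in t(x)\subseteq T$, and $\hat y\subseteq t(x)$ for all $y\in t(x)$. It follows that $t(x)$ is hereditarily safe, and that it is well-founded if $T$ is.

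Now let $A\subseteq\Reg$. Then $B=\bigcup_{x\in A}t(x)$ is a hereditarily safe concept including~$A$. Since $A$ is safe, $B\cup\{\partial A\}$ is hereditarily safe too. Suppose further that $A\subseteq W$, and let $X$ be a non-empty subconcept of $B\cup\{\partial A\}$. If $X$ meets some $t(x)$ with $x\in A$, then a minimal element of $X\cap t(x)$ is minimal in~$X$. Otherwise $X=\{\partial A\}$ and $\partial A\notin A$, so that $\partial A$ is minimal.
\end{proof}

\begin{thm}\label{thm:derive} (Derivation Theorem)
$\DBL+\RC$ proves the translations of all axioms of $\KM+\WC$ other than global choice, and $\SLB+\RC$ proves that of global choice as well.
\end{thm}
\begin{proof}
If $a\in W$ then $\hat a\subseteq W$, by the definition of~$W$. Conversely, by Proposition~\ref{prop:closure}, a collection of pure sets forms a pure set as soon as it is a concept.

\emph{The elementary axioms.} Extensionality holds since $a=\partial\hat a$ and $\hat a\subseteq W$. Pairing and union hold since $\{a,b\}$ and $\bigcup_{y\in\hat a}\hat y$ are first-order definable. In particular $W$ is closed under $\langle\cdot,\cdot\rangle$. Separation is Proposition~\ref{prop:sep}, foundation holds since $\hat a$ is included in a well-founded concept, and class comprehension is immediate from $\RC$.

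\emph{Power set.} For $a\in W$, first-order comprehension gives the concept
\[
\{y\in D:\hat y\subseteq\hat a\}.
\]
It contains every subset of $a$, because $W\subseteq D$. Each of its elements $y=\partial\hat y$ is a pure set by Proposition~\ref{prop:closure}. So its extension is the power set of~$a$.

\emph{Infinity.} Call a concept $T$ \emph{thin} if each of its elements is the extension of a subconcept of $T$ with at most one element. A thin concept $T$ is hereditarily safe, so $T\subseteq D$ and $\partial T\in D$. Thus the thin concepts are exactly the $\hat z$ such that $z$ is transitive and $\hat y$ has at most one element for each $y\in\hat z$. This is a first-order condition on~$z$. Hence the union $N$ of all the thin concepts is a concept, and it is itself thin. But $N\cup\{\partial\emptyset\}$ is thin, and so is $N\cup\{\partial\{y\}\}$ for each $y\in N$. Therefore $N$ contains $\partial\emptyset$ and is closed under $y\mapsto\partial\{y\}$. The same is true of $N\cap W$, which is a concept by Proposition~\ref{prop:sep}. Its extension witnesses Zermelo's axiom of infinity. The usual form follows by replacement.

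\emph{Replacement.} Let $a\in W$ and let $h:\hat a\to W$ be a definable function. By $\RC$, choose a concept $F$ such that for all $x\in\hat a$ and $u\in W$,
\begin{equation}\label{eqn:trace}
\langle x,u\rangle\in F\iff u\in t(h(x)).
\end{equation}
We must remove the errors which $F$ makes outside of~$W$. Call $z\in D$ \emph{$x$-closed} if $\hat z$ contains every $u\in D$ such that $\hat u\subseteq\hat z$ and $\langle x,u\rangle\in F$. We claim that for $x\in\hat a$,
\begin{equation}\label{eqn:clean}
t(h(x))=\bigcap\{\hat z: z\mbox{ is $x$-closed}\}.
\end{equation}
Write $T=t(h(x))$, so that $T\subseteq W$ and $\partial T\in D$. If $u\in D$ and $\hat u\subseteq T$, then $u\in W$ by Proposition~\ref{prop:closure}, and so (\ref{eqn:trace}) applies to~$u$. Hence $\partial T$ is $x$-closed, which gives one inclusion. For the other, let $z$ be $x$-closed and suppose that $T\setminus\hat z$ is non-empty. A minimal element $u$ of this concept has $\hat u\subseteq\hat z$ and $\langle x,u\rangle\in F$, so $u\in\hat z$, a contradiction.

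The right-hand side of (\ref{eqn:clean}) is first-order definable uniformly in~$x$. So $\bigcup_{x\in\hat a}t(h(x))$ is a concept. It is included in $W$ and includes the range of $h$, which is therefore a set by separation.

\emph{Weak compactness.} Let the concept $F$ represent a tree. Let $O$ be the concept of all $c$ satisfying the following first-order conditions:
\begin{enumerate}[(a)]
\item $c$ is transitive, and so is each element of $\hat c$;
\item for each $z\in D$ with $\hat c\not\subseteq\hat z$, there is $u\in\hat c\setminus\hat z$ with $\hat u\subseteq\hat z$;
\item there is $s\in D$ such that $\langle b,\partial(\hat s\cap\hat b)\rangle\in F$ for all $b\in\hat c$.
\end{enumerate}
Every ordinal of $W$ is in $O$: for (b) use well-foundedness, and for (c) use a node on that level of the tree. Since no pure set contains all the ordinals, there is some $c\in O\setminus W$.

By (a), the class $\hat c\cap W$ is a transitive class of transitive sets, and so it is either $\Ord$ or $\hat\alpha$ for an ordinal~$\alpha$. In the second case $\hat c\not\subseteq\hat\alpha$, since $c\notin W$. Then (b) gives $u\in\hat c\setminus\hat\alpha$ with $\hat u\subseteq\hat\alpha$. But then $u\in W$, and so $u\in\hat\alpha$, which is absurd. Hence $\Ord\subseteq\hat c$. If $s$ is as in (c), the class $\hat s\cap\Ord$ is a branch.

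\emph{Global choice.} By $\Sigma^1_1$-choice there is $R$ such that $R[y]$ is a one-element subconcept of $\hat y$ whenever $\hat y\neq\emptyset$. Class comprehension turns $R$ into a choice function on~$W$.
\end{proof}

\section{Weak Compactness and Saturation}\label{sec:sat}

From here through \S\ref{sec:ident}, fix a countable model $(V,\cX)$ of $\KM+\WC$, not necessarily well-founded. The words ``set,'' ``class,'' and ``ordinal'' are meant in its sense, while arities and the formulas to which we apply elementarity are standard. An $n$-ary relation is a class of $n$-tuples, and a function is identified with its graph. Let $<$ be a class which well-orders $V$ in type $\Ord$.

\begin{defn}\label{defn:hier}
A \emph{hierarchy} is a class sequence $C=\langle C_\alpha:\alpha\in\Ord\rangle$ of binary relations such that every class first-order definable with set parameters over $(V,\in,<,C{\restriction}\alpha)$ belongs to the family $\cC_\alpha=\{C_\alpha[e]:e\in V\}$. We put $\cC=\bigcup_\alpha\cC_\alpha$, we call $\langle\alpha,e\rangle$ a \emph{code} for $C_\alpha[e]$, and we order the codes lexicographically.
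\end{defn}

Fix a hierarchy. The families $\cC_\alpha$ increase with $\alpha$ and contain all sets, and anything first-order definable from members of $\cC_\alpha$ lies in $\cC_{\alpha+1}$. Since a set of codes has bounded first coordinates, $\cC$ is closed under intersections of set-many members. Here and below, talk of sets or classes of members of $\cC$ refers to their codes.

An \emph{$n$-type} is a class $p\in\cX$ consisting of the codes of the members of an ultrafilter on the $n$-ary relations in $\cC$, such that any set-many members have non-empty intersection. That intersection is then itself in~$p$, since otherwise its complement would be.

\begin{prop}\label{prop:compact} (Compactness)
Let $\Sigma$ be a class of $n$-ary relations from $\cC$, any set-many of which have non-empty intersection. Then $\Sigma$ is included in an $n$-type.
\end{prop}
\begin{proof}
Enumerate the codes of $n$-ary relations in type $\Ord$, and let $R_i$ be the relation with the $i$-th code. Consider the pairs $\langle\alpha,s\rangle$ such that $s=\{i<\alpha:\bar x\in R_i\}$ for some $\bar x$, and $s$ contains each $i<\alpha$ with $R_i\in\Sigma$. By hypothesis these pairs form a tree. Let $B$ be a branch. On any set of relations, $\{R_i:i\in B\}$ agrees with a principal ultrafilter. So it is a type, and it includes~$\Sigma$.
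\end{proof}

\begin{prop}\label{prop:sat} (Saturated Extension)
There is an elementary extension $(M,\st R)_{R\in\cC}$ of $(V,R)_{R\in\cC}$ with the following properties.
\begin{enumerate}[(a)]
\item For each tuple $\bar b$ from $M$, the collection $\tp(\bar b)=\{R:\bar b\in\st R\}$ is a type. In particular it belongs to~$\cX$.
\item Each type $q(\bar x,\bar y)$ whose restriction to $\bar x$ is $\tp(\bar b)$ has the form $\tp(\bar b,\bar c)$. Here $\bar b$ may be empty.
\item Sets do not grow: $\st u=u$ for each set $u$, regarded as a unary relation.
\item \emph{Boundedness:} Let $\langle Q_\alpha:\alpha\in\Ord\rangle$ be an increasing class sequence of relations from~$\cC$, and let $\bar b\in M$. If for each $\bar c\in M$ there is $\alpha\in\Ord$ with $(\bar b,\bar c)\in\st Q_\alpha$, then a single $\alpha$ works for all~$\bar c$.
\end{enumerate}
\end{prop}
\begin{proof}
Working outside the model, we build types $p_n(v_0,\ldots,v_{n-1})$, each extending the last. They assign a type to every tuple of variables. Suppose that $\bar b$ is a tuple from $v_0,\ldots,v_{n-1}$ and that $q(\bar x,y)$ restricts to the type of~$\bar b$. For $P\in p_n$ and $Q\in q$, the relation $P(\bar v)\wedge Q(\bar b,v_n)$ is non-empty, because $\exists y\,Q(\bar b,y)$ is in~$p_n$. Since $p_n$ and $q$ are closed under set intersections, Proposition~\ref{prop:compact} yields $p_{n+1}$ including $p_n$ and $q(\bar b,v_n)$. As $\cX$ is countable, we can arrange to treat every such pair $(\bar b,q)$ at some step.

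Let $M$ consist of the variables, identified when the types say that they are equal. Let $\st R$ hold of a tuple when $R$ is in its type. Then (a) holds, and (b) follows by adding one variable at a time. The map $R\mapsto\st R$ respects Boolean operations and substitution of variables. It also respects projections: if $\exists y\,Q$ is in $\tp(\bar b)$, then $\tp(\bar b)$ and $Q$ lie in a common type by Proposition~\ref{prop:compact}, and (b) gives a witness. Identifying each $a\in V$ with the unique realization of its principal type, we obtain an elementary extension.

If $b\in\st u\setminus u$, then $u$ and the classes $V\setminus\{a\}$ for $a\in u$ are set-many members of $\tp(b)$ with empty intersection. This proves (c). If no single $\alpha$ works in (d), then by elementarity each $P\in\tp(\bar b)$ is compatible with each $\neg Q_\alpha$. So $\tp(\bar b)$ and all the $\neg Q_\alpha$ lie in one type. This is $\tp(\bar b,\bar c)$ for some $\bar c$, against the hypothesis.
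\end{proof}

For Theorem~\ref{thm:joint}, but not for the Main Theorem, we also need the following known fact. It is obtained by passing to the classes constructible from a global well-order (Marek and Mostowski~\cite{MM}; cf.~\cite{Williams} Chapter~2).

\begin{prop}\label{prop:MM}
For each model $(V,\cX)$ of $\KM$ there is $\cY\subseteq\cX$ such that $(V,\cY)$ is a model of $\KM$ in which a well-ordering of the classes is definable from a class parameter.
\end{prop}

\noindent We do not need $(V,\cY)$ to satisfy $\WC$, since types will always be taken from~$\cX$.

\section{The Construction Theorem}\label{sec:constr}

Fix a finite set $\Phi$ of logical formulas, written with $\neg,\wedge,\exists$ and closed under subformulas. Fix also finitely many logical abstraction principles $A[E]$ with $E\in\Phi$. Our signature consists of that of $\SLB$, the order $<$, and these operators~$\partial_E$. If $\Phi$ is empty, let $\cY=\cX$. Otherwise take $\cY$ from Proposition~\ref{prop:MM}. In either case choose $<$ in $\cY$, so that $(V,\cY,<)$ may be viewed as a model of $\SO$.

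Within $(V,\cY)$, build a hierarchy $C$ with two extra properties. For each $\theta(\bar x,X_1,\ldots,X_k)$ in $\Phi$ and all $R_1,\ldots,R_k\in\bigcup_{\beta<\alpha}\cC_\beta$ of suitable arities:
\begin{enumerate}[(C1)]
\item the relation $\{(\bar x,\bar y):(V,\cY)\models\theta(\bar x,R_1[y_1],\ldots,R_k[y_k])\}$ is in $\cC_\alpha$;
\item if $\theta$ is $\exists X\,\theta'$, then there is $S\in\cC_\alpha$ such that $S[\bar x,\bar y]$ is a witness for $X$ whenever $(\bar x,\bar y)$ is in that relation.
\end{enumerate}
This is a definable recursion along $\Ord$, and such recursions are available in $\KM$. Indeed, the classes required at step $\alpha$ can be listed uniformly from $C{\restriction}\alpha$: use its satisfaction class for Definition~\ref{defn:hier}, comprehension for (C1), and least witnesses for (C2).

Let $\cM_0$ be the structure with objects $V$, order $<$, and the relations in $\cC$ as its concepts. Each $R\in\cC$ is a section of $V\times R$. So by (C2) and the Tarski-Vaught argument, $\cM_0$ agrees with $(V,\cY)$ on the formulas in~$\Phi$. In particular each $E$ is an equivalence relation in $\cM_0$, and we let $\partial_E R$ be the least code of a relation $E$-equivalent to~$R$.

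To define $\partial$, put $g(\alpha)=\langle1,\alpha\rangle$ and consider the diagonal classes
\begin{equation}
G_\alpha=\{g(\alpha)\}\cup\{\langle3,e\rangle:\langle3,e\rangle\notin C_\alpha[e]\}.
\end{equation}
We have $G_\alpha\in\cC_{\alpha+1}\setminus\cC_\alpha$, so these are pairwise distinct proper classes. For $X\in\cC$ define
\begin{equation}\label{eqn:partial}
\partial X=
\begin{cases}
\langle0,X\rangle&\mbox{if $X$ is a set,}\\
g(\alpha)&\mbox{if }X=G_\alpha,\\
\langle2,\mbox{the least code of }X\rangle&\mbox{otherwise.}
\end{cases}
\end{equation}
This is an injection. The purpose of the middle clause is to make large concepts unsafe (cf.\ Proposition~\ref{prop:safe}).

For each arity $n$, let $U_\alpha=U^n_\alpha\in\cC$ be the relation whose section at a code $\langle\beta,e\rangle$ with $\beta\leq\alpha$ consists of the $n$-tuples in $C_\beta[e]$, and whose other sections are empty. For $R\in\cC$ of suitable arity, define
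\[
f_R(\bar y)=\partial(R[\bar y]),\qquad f_{E,R}(\bar y)=\partial_E(R[\bar y]).
\]
These functions belong to $\cC$. For, if $R\in\cC_\alpha$, then all its sections lie in $\cC_{\alpha+1}$. So $f_R$ is first-order definable from $C{\restriction}(\alpha+2)$. Likewise $f_{E,R}$ is first-order definable from this class together with the relation given by (C1) for $E$ with $R_1=R_2=U_{\alpha+1}$.

Now apply Proposition~\ref{prop:sat} to $C$. Let $\cM$ be the structure whose objects are the elements of~$M$, whose order is $\st{<}$, and whose concepts are the sections $\st R[\bar b]$ for $R\in\cC$ and $\bar b\in M$. By pairing, a single parameter $b$ always suffices. Put
\begin{equation}
\partial(\st R[\bar b])=\st f_R(\bar b),\qquad\partial_E(\st R[\bar b])=\st f_{E,R}(\bar b).
\end{equation}
These maps are well-defined, by elementarity applied to the statement that $R[\bar y]=S[\bar z]$ implies $f_R(\bar y)=f_S(\bar z)$, and to its analogue for~$E$.

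\begin{thm}\label{thm:constr} (Construction Theorem)
The structure $\cM$ satisfies $\SLB$, with its schemata extended to the present signature. It also satisfies the chosen principles $A[E]$, comprehension for the formulas in $\Phi$, and the order axiom of $\SO$.
\end{thm}
\begin{proof}
Given a formula $\theta(\bar x,X_1,\ldots,X_k)$ and relations $R_1,\ldots,R_k\in\cC$, write
\[
\sem{\theta}=\{(\bar x,\bar y):\cM_0\models\theta(\bar x,R_1[y_1],\ldots,R_k[y_k])\}.
\]
We claim that if $\theta$ is first-order or in $\Phi$, then $\sem\theta\in\cC$ and
\begin{equation}\label{eqn:transfer}
\cM\models\theta(\bar a,\st R_1[b_1],\ldots,\st R_k[b_k])\iff(\bar a,\bar b)\in\st{\sem\theta}.
\end{equation}
Suppose that $\theta$ is first-order. Write identities between concepts as coextensiveness. Replace predications of $X_i$ and its sections by the corresponding predications of $R_i$ with first argument~$y_i$. Replace each term $\partial(X_i[\bar t\,])$ by $f_{R_i}(y_i,\bar t\,)$, and likewise for~$\partial_E$. The result is a formula in the language of $(V,R)_{R\in\cC}$ which defines $\sem\theta$ in $V$ and the left-hand side of (\ref{eqn:transfer}) in~$M$. So the claim follows from elementarity.

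For $\theta\in\Phi$ we have $\sem\theta\in\cC$ by (C1), and we prove (\ref{eqn:transfer}) by induction. Connectives and object quantifiers are handled by elementarity, so let $\theta$ be $\exists X\,\theta'$. If $\st S[c]$ is a witness in $\cM$, then $(\bar a,\bar b,c)\in\st{\sem{\theta'}}$, where $\sem{\theta'}$ is formed using~$S$. The projection of $\sem{\theta'}$ is included in $\sem\theta$, so $(\bar a,\bar b)\in\st{\sem\theta}$. Conversely, if $(\bar a,\bar b)\in\st{\sem\theta}$, take $S$ from (C2). By elementarity and the induction hypothesis, $\st S[\bar a,\bar b]$ is a witness.

Comprehension for first-order formulas and for $\Phi$ follows from (\ref{eqn:transfer}), since the required concept is, up to the order of coordinates, a section of $\st{\sem\theta}$. Basic Law~V, the principles $A[E]$, and the order axiom hold in $\cM_0$. They are universal closures of Boolean combinations of formulas covered by (\ref{eqn:transfer}), and so they hold in~$\cM$.

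For $\Sigma^1_1$-choice, suppose that $\cM\models\forall\bar x\,\exists X_0\cdots\exists X_k\,\psi(\bar x,X_0,\ldots,X_k)$ with $\psi$ first-order. Let $\bar b$ list the elements of $M$ needed to specify the parameters of~$\psi$, and treat these as further variables in forming
\[
Q_\alpha=\sem{\exists e_0\cdots\exists e_k\,\psi(\bar x,U_\alpha[e_0],\ldots,U_\alpha[e_k])}.
\]
The sequence of the $Q_\alpha$ is increasing, and it is a class since it is definable from~$C$. If $R\in\cC_\alpha$, then $\forall y\,\exists e\,(R[y]=U_{\alpha+1}[e])$ holds in $V$ and hence in~$M$. So every concept of $\cM$ is a section of $\st U_\alpha$ for all large~$\alpha$. Therefore every $\bar x$, together with $\bar b$, lies in some $\st Q_\alpha$. By boundedness, one $\alpha$ works for all~$\bar x$. For this $\alpha$, let $e_0(\bar x)$ be the $\st{<}$-least possible value of~$e_0$. First-order comprehension gives a concept $R$ with $R[\bar x]=\st U_\alpha[e_0(\bar x)]$, as required.
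\end{proof}

\section{Identifying the Pure Sets}\label{sec:ident}

It remains to find the regular objects of $\cM$ and to verify $\RC$. Although $\cM$ was built from the outside, it defines no new subclasses of~$V$.

\begin{prop}\label{prop:def} (Definability)
If $X\subseteq M$ is definable with parameters in $\cM$, by any formula, then $X\cap V\in\cX$.
\end{prop}
\begin{proof}
To each formula $\theta(\bar x,X_1,\ldots,X_k)$ we assign a formula $\theta^\sharp$ of class theory, with parameters $C$ and $<$, such that whenever $\bar c$ codes $R_1,\ldots,R_k$,
\[
\cM\models\theta(\bar a,\st R_1[b_1],\ldots,\st R_k[b_k])\iff(V,\cX)\models\theta^\sharp(\bar c,\tp(\bar a,\bar b)).
\]
For atomic $\theta$, let $\theta^\sharp(\bar c,p)$ say that $\sem\theta\in p$. This is expressible because $\cM_0$ is definable from $C$ and $<$, and it is correct by~(\ref{eqn:transfer}). Let $\sharp$ commute with the connectives. Let $(\exists z\,\theta)^\sharp$ say that some type extending $p$ by one variable satisfies $\theta^\sharp$. Let $(\exists X\,\theta)^\sharp$ say that some code of a relation of the right arity, together with some such type, satisfies $\theta^\sharp$. These clauses are correct by Proposition~\ref{prop:sat}(a),(b).

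For $a\in V$ we have $R\in\tp(a,\bar b)$ if and only if $R[a]\in\tp(\bar b)$. So $\tp(a,\bar b)$ is uniformly definable from $a$ and the class $\tp(\bar b)$, and the proposition follows by comprehension in $(V,\cX)$.
\end{proof}

\begin{prop}\label{prop:safe} (The Size of Safe Concepts)
If $\st R[b]$ is safe in $\cM$, then there is a cardinal $\lambda\in V$ such that $b\in\st{\{y:R[y]\mbox{ is a set of size at most }\lambda\}}$.
\end{prop}
\begin{proof}
We first show that for $c\in\st\Ord$,
\begin{equation}\label{eqn:standard}
\cM\models\st g(c)\,\eta\,\st g(c)\iff c\in\Ord.
\end{equation}
If $\alpha\in\Ord$, then $g(\alpha)=\partial(\st G_\alpha)$ and $g(\alpha)\in\st G_\alpha$. Conversely, suppose that $\st g(c)$ is an extension at all, say $\st g(c)=\st f_S(d)$ with $S\in\cC_\alpha$. The sections of $S$ lie in $\cC_{\alpha+1}$, while $G_\beta\notin\cC_\beta$. So in $V$, the equation $f_S(y)=g(\beta)$ implies $\beta\in\alpha+1$. Hence $c\in\st{(\alpha+1)}=\alpha+1$.

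Next, $\{g(\alpha):\alpha\in\Ord\}$ is not a concept of~$\cM$. If it were $\st S[d]$, we could apply boundedness to $Q_\alpha=\{(y,x):x\in S[y]\rightarrow x\in V_\alpha\}$ and conclude that it is included in some $\st V_\alpha=V_\alpha$.

Now let $o(y,x)$ be the order type of $\{z\in R[y]:z<x\}$. The map $x\mapsto\st g(\st o(b,x))$ is a concept of $\cM$ and is injective on $\st R[b]$. Let $Y$ be the image of $\st R[b]$. In $V$, if $R[y]$ is not a set of size at most $|\alpha|$, then $o(y,x)=\alpha$ for some $x\in R[y]$. So if the proposition fails, then $Y$ contains $g(\alpha)$ for every $\alpha\in\Ord$. By (\ref{eqn:standard}),
\[
Y\setminus\{y\in Y:\neg(y\,\eta\,y)\}=\{g(\alpha):\alpha\in\Ord\}.
\]
The safety of $\st R[b]$ makes the left-hand side a concept, which is a contradiction.
\end{proof}

Define an injection $j:V\to V$ by the recursion $j(a)=\langle0,\{j(b):b\in a\}\rangle$, and let $J$ be its range. We write $j''A$ for the image of $A$ under~$j$.

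\begin{thm}\label{thm:ident} (Identification of the Pure Sets)
In $\cM$ we have $\Reg=W=J$. The structure $\cM$ satisfies $\RC$ for all formulas of its signature, and $j$ induces an isomorphism of $(V,\cX)$ with $\mathbf W(\cM)$.
\end{thm}
\begin{proof}
Each set $u$ is a concept of $\cM$, since $\st u=u$, and its extension is $\langle0,u\rangle$. So the $\eta$-members of $j(a)$ are exactly the $j(b)$ with $b\in a$. By Proposition~\ref{prop:def}, each $\cM$-definable part of $u$ is a class, hence a set, hence a concept. So $u$ is safe, by the argument for Proposition~\ref{prop:sep}. It follows that for each transitive set $t$, the concept $j''t$ is hereditarily safe. It is well-founded because its subconcepts are sets. Thus $J\subseteq W\subseteq\Reg$.

Conversely, let $T=\st R[b]$ be hereditarily safe. Define $Q_\alpha$ to hold of $(y,x)$ when
\[
x\in R[y]\;\rightarrow\;x=\langle0,u\rangle\mbox{ for some set }u\subseteq R[y]\mbox{ with }|u|\leq\aleph_\alpha.
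\]
Each element of $T$ is the extension of a safe subconcept of~$T$. So by Proposition~\ref{prop:safe}, equation~(\ref{eqn:partial}), and elementarity, each $x\in M$ has $(b,x)\in\st Q_\alpha$ for some~$\alpha$. By boundedness a single $\alpha$ works. Let $K$ be the set of all sets hereditarily of size at most $\aleph_\alpha$. In $V$, if $(y,x)\in Q_\alpha$ for all $x$, then induction on rank shows that $R[y]\subseteq j''K$. By elementarity,
\[
T\subseteq\st{(j''K)}=j''K\subseteq J.
\]
Hence $\Reg=W=J$.

Next we show that each class $X\in\cX$ with $X\subseteq J$ has the form $F\cap J$ for a concept $F\subseteq\rng(\partial)$. The classes
\[
P_\alpha=\{u:u\subseteq J\;\wedge\;u\cap V_\alpha=X\cap V_\alpha\}
\]
are non-empty and decreasing, and each is in $\cC$ because $X\cap V_\alpha$ is a set. By Propositions~\ref{prop:compact} and~\ref{prop:sat}(b), some $d\in M$ lies in every $\st P_\alpha$. Let $R=\{(u,x):x\in u\}$ and $F=\st R[d]$. Then $F\cap V=X$ and $F\subseteq\st J$. Every element of $J$ has the form $f_R(u)=\langle0,u\rangle$, and so every element of $\st J$ is an extension in~$\cM$.

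Given any formula $\varphi$, the collection $\{x\in J:\cM\models\varphi(x)\}$ is in $\cX$ by Proposition~\ref{prop:def}. So the last paragraph proves $\RC$. Together with Proposition~\ref{prop:def}, it also shows that the classes of $\mathbf W(\cM)$ are precisely the $j''X$ for $X\in\cX$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:joint}]
The Derivation Theorem~\ref{thm:derive} gives the right-to-left directions and the claim about $\DBL+\RC$. Theorems~\ref{thm:constr} and~\ref{thm:ident}, with $\Phi$ empty, represent each countable model of $\KM+\WC$ as $\mathbf W(\cM)$ with $\cM\models\SLB+\RC$. The remaining direction of Theorem~\ref{thm:main} follows by the completeness theorem.

Suppose that ${\tt FT}\vdash\sigma^W$. The proof uses only finitely many operators $\partial_E$ and finitely many comprehension axioms of $\SO$. Choose $\Phi$ to contain the formulas involved. For any countable model $(V,\cX)$ of $\KM+\WC$, the resulting $\cM$ satisfies all the axioms used in the proof. Hence $\cM\models\sigma^W$, and so $(V,\cX)\models\sigma$. By completeness, $\KM+\WC\vdash\sigma$.
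\end{proof}

\section{A Model for Limitation of Size}\label{sec:small}

We turn to Theorem~\ref{thm:small}. Part (i) is quickly dealt with. Safe concepts are small, and so $\RCs$ implies $\RC$. Conversely, under $\RCs$ the proof of Proposition~\ref{prop:sep} shows that every subconcept of a hereditarily small concept is safe.

For part (ii) we work in {\tt ZFC}, with $\kappa$ weakly compact and $2^\kappa=\kappa^+$. As in \cite{Solovay}, the model is the union of a chain of length~$\kappa^+$. We use the following standard form of the extension property:
\begin{quote}
$(\dagger)$ A structure of size $\kappa$, in a signature of size at most $\kappa$, has a proper elementary extension of size $\kappa$ in which definable sets of size less than $\kappa$ do not grow and definable well-founded relations stay well-founded.
\end{quote}
To see this, add a well-order to the structure. The tree property gives a non-principal ultrafilter on the definable subsets in which fewer than $\kappa$ members always have a common point. The ultrapower by the definable functions is as required.

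Let $M\supseteq V_\kappa$ be a structure of size $\kappa$ in a relational signature $L$ of size at most~$\kappa$. By a \emph{section} we now mean a unary set $R[\bar a]$ with $R\in L$ and $\bar a\in M$. Given an injection $\partial$ from the sections into $M$, write $y\prec x$ if $x=\partial X$ for a section $X$ with $y\in X$ and $|X|<\kappa$.

\begin{defn}
The triple $(M,L,\partial)$ is a \emph{stage} if each $a\in V_\kappa$ is a section with $\partial a=a$, the set $M\setminus\rng(\partial)$ has size $\kappa$, and $\prec$ is well-founded. A stage $(M',L',\partial')$ \emph{extends} it if
\begin{enumerate}[(a)]
\item $L\subseteq L'$, and $M\subseteq M'$ is elementary for $L$ and for the functions $f_R(\bar a)=\partial(R[\bar a])$ with $R\in L$;
\item the sections of $M$ of size less than $\kappa$ do not grow;
\item $M\setminus\rng(\partial)$ is disjoint from $\rng(\partial')$.
\end{enumerate}
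\end{defn}

In the union of a chain of stages, the functions $f_R$ again define an injection on sections, by the elementary chain theorem. The relation $\prec$ is also well-founded there. For, suppose that $y\prec x$ in the union, and that $x$ belongs to a given stage. By (c), $x$ is already the extension of a section at that stage. This section has size less than $\kappa$, so by (b) it contains~$y$. Thus any descending sequence from $x$ is a descending sequence of that stage. In particular, the union of a chain of length less than $\kappa^+$ is a stage extending each member of the chain.

\begin{prop}\label{prop:step} (Extension of Stages)
Let $(M,L,\partial)$ be a stage, and expand $M$ to a relational signature $L'\supseteq L$ of size at most~$\kappa$. Let $L_1$ consist of those $R\in L'$ all of whose sections are in the domain of~$\partial$. Then the stage has an extension $(M',L',\partial')$ with $M'\neq M$ which is elementary for $L'$ and for the $f_R$ with $R\in L_1$.
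\end{prop}
\begin{proof}
Expand $M$ further by the $f_R$ for $R\in L_1$, the relation $\prec$, the set $Z=M\setminus\rng(\partial)$, and a bijection $M\times M\to Z$. For $R\in L_1$, add also a function $h_R$ such that $h_R(\bar a,\cdot)$ injects $M$ into $R[\bar a]$ whenever this section has size~$\kappa$. Take $M'$ from $(\dagger)$, and let $Z'$ be the interpretation of $Z$ in it. The bijection ensures that $|Z'\setminus M|=\kappa$.

The functions $f_R$ define an injection $\partial_1$ on the $L_1$-sections of $M'$, with values outside~$Z'$. Let $\prec_1$ be the relation associated to~$\partial_1$. In $M$, and so in $M'$, for each $\bar a$ either $h_R(\bar a,\cdot)$ is an injection into $R[\bar a]$, or every element of $R[\bar a]$ bears $\prec$ to $f_R(\bar a)$. Hence $\prec_1$ is included in the interpretation of $\prec$ in $M'$, and so it is well-founded.

List the remaining sections of $M'$ without repetition as $X_i$, in order type at most~$\kappa$. If $|X_i|<\kappa$, let $Y_i$ be the closure of $X_i$ under $\prec_1$-predecessors, and otherwise let $Y_i=\emptyset$. Each $Y_i$ has size less than~$\kappa$. So we may extend $\partial_1$ to $\partial'$ by choosing distinct values
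\[
\partial'X_i=z_i\in Z'\setminus\Big(M\cup\bigcup_{l\leq i}Y_l\Big).
\]
An infinite descending sequence for the relation associated to $\partial'$ would have to pass through the $z_i$ infinitely often, since $\prec_1$ is well-founded. But if $z_m$ is the next such term after $z_i$, then $z_m\in Y_i$, and so $m<i$. Hence there is no such sequence. Finally, $Z$ is disjoint from $\rng(\partial')$, and the other requirements follow from $(\dagger)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}(ii)]
Regard a stage as a Fregean structure whose concepts are the relations $R[\bar a]$ of all positive arities. We build a continuous chain of stages $M_\xi$ for $\xi<\kappa^+$. Start with $V_\kappa$, $\kappa$-many further objects, and a unary predicate for each element of $V_\kappa$. At step $\xi$, apply Proposition~\ref{prop:step} after naming the following relations on $M_\xi$:
\begin{enumerate}[(1)]
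\item every relation definable in the stage by a first-order formula;
\item for each section of size $\kappa$, a bijection between it and $M_\xi$;
\item for each statement $\forall\bar x\,\exists X_0\cdots\exists X_k\,\psi$ true in the stage, with $\psi$ first-order, relations $R_0,\ldots,R_k$ such that the $R_i[\bar x]$ are concepts of the stage which witness it;
\item one more relation, chosen so that every relation of size at most $\kappa$ on the final domain is eventually named.
\end{enumerate}
The bookkeeping in (4) is possible because $2^\kappa=\kappa^+$. Let $\cM$ be the union of the chain.

As in the proof of Theorem~\ref{thm:constr}, first-order formulas translate into the language of the $R$ and the $f_R$. So they are absolute between $\cM$ and any stage containing their parameters. Hence $\cM$ satisfies Basic Law~V, and it satisfies first-order comprehension by~(1).

Suppose that $\cM\models\forall\bar x\,\exists X_0\cdots\exists X_k\,\psi$, with $\psi$ first-order. Closing off under witnesses, we find a stage $M_\xi$ in which this is true. The relations $R_i$ supplied by (3) have only old sections, so the next step is elementary for the $f_{R_i}$ as well as for the~$R_i$. Therefore $\forall\bar x\,\psi(\bar x,R_0[\bar x],\ldots,R_k[\bar x])$ holds in $M_{\xi+1}$ and in~$\cM$. This proves $\Sigma^1_1$-choice.

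By (2) and clause (b), a unary concept is small in $\cM$ exactly when it has size less than~$\kappa$. So induction on $\prec$ shows that every hereditarily small concept is included in $V_\kappa$. Conversely, each transitive element of $V_\kappa$ is a well-founded, hereditarily small concept, and $\eta$ agrees with $\in$ on $V_\kappa$.

Finally, let $X\subseteq V_\kappa$ be arbitrary. By (4), at some stage $X$ is named by a symbol $P$, and at some stage $\{(a,x):x\in a\in V_\kappa\}$ is named by a symbol~$R$. In $\cM$ we still have $P\cap V_\kappa=X$ and $R[a]=a$ for all $a\in V_\kappa$. So
\[
F=\{y\in P:y=\partial(R[y])\}
\]
is a concept of extensions with $F\cap V_\kappa=X$. This proves $\RCs$, and together with part~(i) it shows that $\mathbf W(\cM)=(V_\kappa,V_{\kappa+1})$.
\end{proof}

The Joint Conservation Theorem has no analogue for $\RCs$. Given either $\SO$, or Hume's Principle with its operator allowed in first-order comprehension, the collection $\{y\in D:\hat y\mbox{ is small}\}$ is a concept. Then $\Reg$ is a concept too, being the union of the $\hat z$ for which $z$ is transitive and $\hat y$ is small for all $y\in\hat z$. By Propositions~\ref{prop:sep} and~\ref{prop:closure} there would be a pure set of all pure sets. The notion of safety escapes this argument because it is defined in terms of the extension operator itself.

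\end{document}
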